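\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introrf}{Theorem \ref{thm:rf}}
\newtheorem*{introcss}{Theorem \ref{thm:css}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Short proofs of the separability theorems for higher-rank GBS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopez de Gamiz Zearra and Shepherd proved that the fundamental group of a finite graph of $\Z^n$'s is residually finite exactly when it is an ascending HNN extension of $\Z^n$ or is virtually $\Z^n$-by-free. We prove this by one commutator argument, applied along paths of length at most three in the Bass--Serre tree. We also give short proofs of their criteria for subgroup separability and cyclic subgroup separability.
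\end{abstract}

\section{Introduction and statement of results}

A subgroup $H$ of a group $G$ is \emph{separable} if it equals its profinite closure $\overline H=\bigcap_N HN$, where $N$ runs over the finite-index normal subgroups of $G$. One calls $G$ \emph{residually finite}, \emph{cyclic subgroup separable} or \emph{subgroup separable} when this holds for the trivial subgroup, for all cyclic subgroups or for all finitely generated subgroups, respectively.

For $n\geq1$, a \emph{rank $n$ generalized Baumslag--Solitar (GBS) group} is the fundamental group of a finite graph of groups in which every vertex group and every edge group is a copy of $\Z^n$. Residual finiteness was settled for the Baumslag--Solitar groups by Meskin \cite{Meskin}, and for all rank $1$ GBS groups by Levitt \cite{Levitt}. Wang \cite{Wang} has another proof in rank $1$, which extends to virtually cyclic vertex groups. A criterion of a different kind, for graphs of torsion-free nilpotent groups, appears in \cite{RTV}. In arbitrary rank the classification is the main theorem of Lopez de Gamiz Zearra and Shepherd \cite{LS}.

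\begin{introrf}
A rank $n$ GBS group is residually finite if and only if it is an ascending HNN extension of $\Z^n$ or is virtually $\Z^n$-by-free.
\end{introrf}

The proof in \cite{LS} starts with a commutator argument for two adjacent vertex groups \cite[Proposition 3.2 and Lemma 3.3]{LS}; see Shirvani \cite{Shirvani} for earlier necessary conditions of this type. That argument needs the edge group to be proper on both sides, so it does not apply to ascending loops. These are handled by a second argument, which involves immersions of graphs of groups, a product formula for indices around a cycle, and three forbidden subgraphs.

Our proof, in Section \ref{sec:rf}, takes two things from \cite{LS}: the use of commutators, and the aim of finding a finite-index subgroup whose edge groups equal its vertex groups. What we add is the observation that \emph{the two vertices need not be adjacent}, and that a suitable second vertex can be found within distance three unless the whole graph is one ascending loop. This removes the second argument entirely. It also produces the $\Z^n$-by-free subgroup directly, so no coverings, immersions or structure theory of normal subgroups are needed.

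The other closely related approach is that of Caprace, Kropholler, Reid and Wesolek \cite{CKRW}. They show that the profinite closure of a commensurated subgroup of a finitely generated group is virtually normal, and they deduce Meskin's result. To reach Theorem \ref{thm:rf} along those lines one needs their general theorem, followed by an analysis of abelian normal subgroups acting on trees, including the cases of a fixed end and an invariant line. Neither step occurs here. Beyond the Bass--Serre tree, our proof uses only that a group acting freely on a tree is free and that free groups are residually finite.

The two remaining classifications in \cite{LS} also have short proofs. In Section \ref{sec:ss} we show that a rank $n$ GBS group is subgroup separable exactly when it is virtually $\Z^n$-by-free (Theorem \ref{thm:ss}). In \cite{LS} this is derived from work of Raptis and Varsos \cite{RV}; we use only M.~Hall's theorem on free groups. After this, cyclic subgroup separability is in question only for ascending HNN extensions, which are the subject of Section \ref{sec:css}.

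\begin{introcss}
Let $\varphi\colon\Z^n\to\Z^n$ be a monomorphism. Then $\Z^n*_\varphi$ is cyclic subgroup separable if and only if no monic irreducible factor over $\Q$ of the characteristic polynomial of $\varphi$ is congruent to a power of $x$ modulo a prime.
\end{introcss}

In place of the composition series and the explicit finite-index subgroups of \cite{LS}, we use one subgroup for each prime $p$: the elements of the normal closure of $\Z^n$ that are divisible there by every power of $p$. This also identifies all the non-separable cyclic subgroups (Remark \ref{rem:which}). No result of \cite{LS} is used in any proof below.

\tableofcontents

\section{Preliminaries}

\subsection{Bass--Serre theory and proper edges}\label{sub:BS}

We follow the conventions of \cite{Serre}. Thus each edge $e$ of a graph is oriented, runs from $\iota e$ to $\tau e$, and has a reverse $\bar e\neq e$. A path $e_1\cdots e_k$ is \emph{non-backtracking} if $e_{i+1}\neq\bar e_i$ for all $i$.

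A rank $n$ GBS group $G$ acts without inversions on its Bass--Serre tree $T$. The quotient is the finite connected graph $\Gamma$ underlying the splitting, and the stabilizers $G_v$, $G_e$ of vertices and edges of $T$ are isomorphic to $\Z^n$. Each edge stabilizer therefore has finite index in the stabilizers of its endpoints. By induction on distance, $G_u\cap G_v$ has finite index in $G_v$ for all vertices $u,v$ of $T$. A non-backtracking path in $\Gamma$ can be lifted to $T$ one edge at a time, and the lift is non-backtracking, hence a geodesic.

Call an edge $e$ of $T$ \emph{proper} if $G_e\neq G_{\tau e}$. This property depends on the orientation of $e$. It is $G$-invariant, so it makes sense for edges of $\Gamma$. If an edge of $\Gamma$ is neither proper nor a loop, then collapsing it gives a splitting of $G$ with fewer edges, in which the new vertex group is the old group at the initial vertex of that edge. We may therefore always assume that the splitting is \emph{reduced}:
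\begin{equation}\label{eq:reduced}
\text{every edge of $\Gamma$ is proper or is a loop.}
\end{equation}
If $\Gamma$ is a single loop $\{e,\bar e\}$ and $e$ is not proper, then $G$ is an \emph{ascending HNN extension}
\[
A*_\varphi=\langle A,t\mid tat^{-1}=\varphi(a)\text{ for }a\in A\rangle
\]
of $A=\Z^n$. Here $\varphi\colon A\to A$ is a monomorphism, possibly surjective.

\subsection{Two families of semidirect products}\label{sub:semi}

We will consider groups $M\rtimes F$, where $F$ is free and $M$ is an abelian group, written additively, such that
\begin{equation}\label{eq:M}
M/mM\text{ is finite for all }m\geq1,\qquad\text{and}\qquad\bigcap_{m\geq1}mM=0.
\end{equation}
Each $mM$ is normal in $M\rtimes F$, and the quotient $(M/mM)\rtimes F$ is virtually free.

A $\Z^n$-by-free group has this form with $M=\Z^n$, because a surjection onto a free group splits.

So does $A*_\varphi$, with $F=\langle t\rangle$. Indeed, the normal closure of $A$ is the increasing union of the groups $t^{-j}At^j$. Regard $\varphi$ as an automorphism of $\Q^n$ and put $d=|\det\varphi|$. The map $t^{-j}at^j\mapsto\varphi^{-j}(a)$ identifies this union with
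\begin{equation}\label{eq:asc}
M=\bigcup_{j\geq0}\varphi^{-j}(A)\subseteq\Z[1/d]^n,
\end{equation}
on which $t$ acts as $\varphi$. The group $M/mM$ is an increasing union of quotients of $(\Z/m\Z)^n$, so it is finite. A nonzero element of $\Z[1/d]$ lies in $q\Z[1/d]$ for only finitely many primes $q$, so $\bigcap_m mM=0$.

\section{Residual finiteness}\label{sec:rf}

Throughout this section $G$ is a rank $n$ GBS group, with $T$ and $\Gamma$ as in Subsection \ref{sub:BS}.

\begin{thm}\label{thm:rf}
The group $G$ is residually finite if and only if it is an ascending HNN extension of $\Z^n$ or is virtually $\Z^n$-by-free.
\end{thm}

The first lemma controls the first edge of any geodesic whose last edge is proper.

\begin{lem}\label{lem:comm}
Suppose that $G$ is residually finite, and let $e_1\cdots e_k$ be a geodesic in $T$ from $v$ to $u$ with $e_k$ proper. Then $N\cap G_v\leq G_{e_1}$ for some finite-index normal subgroup $N$ of $G$.
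\end{lem}

\begin{proof}
Choose $y\in G_u\setminus G_{e_k}$ and put $B=G_v\cap G_u$. The geodesics $[v,u]$ and $[yv,u]$ have different last edges, so $u$ lies on $[v,yv]$. An element of $G_v$ that commutes with $y$ fixes $v$ and $yv$, hence fixes $u$ and lies in $B$. Thus the set
\[
X=\{aya^{-1}y^{-1}\mid a\in G_v\setminus B\}
\]
does not contain $1$. Since $G_u$ is abelian, $aya^{-1}y^{-1}$ depends only on the coset $aB$, so $X$ is finite. Choose a finite-index normal subgroup $N$ disjoint from $X$. If $a\in N\cap G_v$, then $aya^{-1}y^{-1}\in N$, and therefore $a\in B\leq G_{e_1}$.
\end{proof}

The second lemma supplies such geodesics.

\begin{lem}\label{lem:path}
Suppose that $G$ is not an ascending HNN extension of $\Z^n$, and let $e$ be an edge of $\Gamma$ with $\bar e$ proper. Then some non-backtracking path in $\Gamma$ begins with $e$ and ends with a proper edge.
\end{lem}

\begin{proof}
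If $e$ is proper, take the path $e$. Otherwise $e$ is a loop by \eqref{eq:reduced}. This loop is not all of $\Gamma$, by the hypothesis on $G$, so some edge $f\notin\{e,\bar e\}$ starts at its vertex. If $f$ is proper, take $ef$. Otherwise $f$ is also a loop, and we take $ef\bar e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rf}]
Suppose that $G$ is residually finite and is not an ascending HNN extension of $\Z^n$. Every edge of $\Gamma$ has a lift $e$ to $T$ for which some finite-index normal subgroup $N$ of $G$ satisfies
\begin{equation}\label{eq:key}
N\cap G_{\iota e}\leq G_e.
\end{equation}
Indeed, if $\bar e$ is not proper then $N=G$ will do, and otherwise we lift the path of Lemma \ref{lem:path} and apply Lemma \ref{lem:comm}. Let $N$ now be the intersection of these finitely many subgroups. As $N$ is normal, \eqref{eq:key} holds for every edge $e$ of $T$. Applied to $e$ and $\bar e$, it gives $N\cap G_{\iota e}=N\cap G_{\tau e}$. Hence $K=N\cap G_v$ is the same group for all vertices $v$ of $T$. So $K$ is the kernel of the action of $N$ on $T$, and $N/K$ acts freely on $T$. Thus $N/K$ is free \cite[I.3.3]{Serre}. Also $K\cong\Z^n$, because $K$ has finite index in $G_v$. Therefore $N$ is $\Z^n$-by-free.

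Conversely, in both cases of the theorem $G$ has a finite-index subgroup $M\rtimes F$ as in Subsection \ref{sub:semi}. By \eqref{eq:M}, each nontrivial element of $M\rtimes F$ survives in one of the virtually free quotients $(M/mM)\rtimes F$. Free groups are residually finite, and this property passes to finite-index overgroups. So these quotients, the group $M\rtimes F$, and finally $G$ are residually finite.
\end{proof}

\begin{exmp}
The path $ef\bar e$ occurs for $G=\langle a,s,t\mid tat^{-1}=a^2,\ sas^{-1}=a\rangle$. If $G_v=\langle a\rangle$, its lift has vertices $v$, $tv$, $tsv$, $tst^{-1}v$. We may take $y=(tst^{-1})a(tst^{-1})^{-1}$, so that $y^2=a^2$, and $X$ consists of the single nontrivial element $aya^{-1}y^{-1}$. In a finite quotient $a$ is conjugate to $a^2$, so it has odd order and is a power of $a^2=y^2$. Hence this commutator dies in every finite quotient of $G$.
\end{exmp}

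\section{Subgroup separability}\label{sec:ss}

M.~Hall \cite{Hall} proved that free groups are subgroup separable. The property passes from a finite-index subgroup $G'$ to the whole group $G$: a finitely generated $H\leq G$ is a finite union of cosets of the finitely generated group $H\cap G'$, which is closed in $G'$ and hence in $G$. So virtually free groups are subgroup separable. The next lemma is a version of the classical argument for split extensions, which goes back to Mal'cev; compare \cite{AG}.

\begin{lem}\label{lem:closure}
Let $M\rtimes F$ be as in Subsection \ref{sub:semi}, let $H$ be a finitely generated subgroup, and put $L=H\cap M$. Then $H$ is separable if and only if $L=\bigcap_{m\geq1}(L+mM)$.
\end{lem}

\begin{proof}
The subgroup $H_m=H\cdot mM$ is separable, being the preimage of a finitely generated subgroup of the virtually free group $(M/mM)\rtimes F$. Every normal subgroup of index $m$ contains $mM$. Hence $\overline H=\bigcap_m H_m$, and so $\overline H\cap M=\bigcap_m(L+mM)$. Since $H\leq\overline H\leq HM$, we have $\overline H=H$ if and only if $\overline H\cap M=L$.
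\end{proof}

\begin{thm}\label{thm:ss}
A rank $n$ GBS group is subgroup separable if and only if it is virtually $\Z^n$-by-free.
\end{thm}

\begin{proof}
If $M=\Z^n$, then every subgroup $L\leq M$ satisfies the condition of Lemma \ref{lem:closure}, because $M/L$ is a finitely generated abelian group. So virtually $\Z^n$-by-free groups are subgroup separable.

For the converse, Theorem \ref{thm:rf} leaves only the case of a subgroup separable group $A*_\varphi$. The subgroups $\varphi(A)\leq A$ are conjugate, so they have the same image in every finite quotient. As $\varphi(A)$ is separable, it equals $A$, and the group is $\Z^n\rtimes\Z$.
\end{proof}

\section{Cyclic subgroup separability of ascending HNN extensions}\label{sec:css}

Let $G=A*_\varphi=M\rtimes\langle t\rangle$, with $A=\Z^n$ and $M$ as in \eqref{eq:asc}. Write the characteristic polynomial of $\varphi$ as $f_1\cdots f_l$, where $f_i\in\Z[x]$ is monic of degree $n_i$ and irreducible over $\Q$. For a prime $p$, put
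\[
D_p=\bigcap_{k\geq0}p^kM.
\]
This subgroup is $\varphi$-invariant. If $a\in D_p$, then the vector $a/p\in\Q^n$ also lies in $D_p$. We relate $D_p$ first to separability and then to the polynomials $f_i$.

\begin{lem}\label{lem:div}
Let $0\neq a\in M$. Then $\langle a\rangle$ fails to be separable in $G$ if and only if $a\in D_p$ for some prime $p$.
\end{lem}

\begin{proof}
Put $C=\bigcap_m(\langle a\rangle+mM)$. By Lemma \ref{lem:closure}, $\langle a\rangle$ is separable if and only if $C=\langle a\rangle$.

Suppose that $a\in D_p$, and let $c=a/p\in D_p$. Given $m=p^km'$ with $p\nmid m'$, choose $u\in\Z$ with $up\equiv1\pmod{m'}$. Then $c-ua=(1-up)c\in m'p^kM=mM$. Hence $c\in C\setminus\langle a\rangle$.

Conversely, suppose that $b\in C\setminus\langle a\rangle$. For each prime $q$ we have $b\in\langle a\rangle+q\Z[1/d]^n$, so the minors $a_ib_j-a_jb_i$ formed from the coordinates of $a$ and $b$ lie in $q\Z[1/d]$. They therefore vanish, and $b\in\Q a$. Thus $\langle a,b\rangle=\langle c\rangle$ for some $c\in C$, and $a=sc$ for an integer $s$ with $|s|>1$. Let $p$ be a prime dividing $s$. For each $k$ there is $u\in\Z$ with $(1-us)c=c-ua\in p^kM$. As $1-us$ is invertible modulo $p^k$, we get $c\in p^kM$. So $c$, and with it $a$, lies in $D_p$.
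\end{proof}

\begin{lem}\label{lem:poly}
We have $D_p\neq0$ if and only if $f_i(x)\equiv x^{n_i}\pmod p$ for some $i$.
\end{lem}

\begin{proof}
Suppose that $f_i(x)=x^{n_i}-pg(x)$ with $g\in\Z[x]$. The roots of $f_i$ are eigenvalues of $\varphi$, so the integer matrix $f_i(\varphi)$ is singular and kills some $0\neq a\in A$. Then $a=p\psi(a)$, where $\psi=\varphi^{-n_i}g(\varphi)$ is an endomorphism of $M$. Hence $a=p^k\psi^k(a)$ for all $k$, and $a\in D_p$.

Conversely, suppose that $D_p\neq0$. Every element of $M$ is carried into $A$ by a power of $\varphi$, so the $\varphi$-invariant free abelian group $B=A\cap D_p$ has rank $r\geq1$. For $b\in B$ we have $b/p\in D_p$, so $\varphi^j(b/p)\in B$ for some $j\geq0$, that is, $\varphi^j(b)\in pB$. Thus $\varphi$ acts nilpotently on $B/pB$, and the characteristic polynomial $h$ of $\varphi|_B$ is congruent to $x^r$ modulo $p$. The span $\Q B$ is a $\varphi$-invariant subspace of $\Q^n$, so $h$ is a nonempty product of some of the $f_i$. Each of these divides $x^r$ modulo $p$, and so is congruent to $x^{n_i}$.
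\end{proof}

\begin{thm}\label{thm:css}
The group $G$ is cyclic subgroup separable if and only if $f_i(x)\not\equiv x^{n_i}\pmod p$ for every $i$ and every prime $p$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:closure} and \eqref{eq:M}, a cyclic subgroup that meets $M$ trivially is separable. Every other cyclic subgroup lies in $M$, because $G/M\cong\Z$. By Lemma \ref{lem:div}, $G$ is therefore cyclic subgroup separable if and only if $D_p=0$ for all $p$. Now apply Lemma \ref{lem:poly}.
\end{proof}

\begin{rem}\label{rem:which}
The proof shows that the non-separable cyclic subgroups of $G$ are precisely the nontrivial cyclic subgroups of the groups $D_p$.
\end{rem}

\begin{exmp}
Let $\varphi=\operatorname{diag}(1,2)$, so that $G=\Z\times BS(1,2)$ and $M=\Z\oplus\Z[1/2]$. Then $D_2=0\oplus\Z[1/2]$, and $D_p=0$ for odd $p$. So $\langle(0,2)\rangle$ is not separable. On the other hand $\langle(2,2)\rangle$ is separable, although $(1,1)$ has nonzero image in the factor $A/(\Z\oplus0)$, on which $\varphi$ acts as multiplication by $2$. Thus the remark that follows the cyclic subgroup separability theorem in the arXiv version of \cite{LS} lists too many subgroups as non-separable. The statement of that theorem is unaffected.
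\end{exmp}

\end{document}
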